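\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)}}
\usepackage[colorlinks, linktocpage, citecolor=blue, linkcolor=blue]{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\coker}{\operatorname{coker}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Splitting types and syzygies of fat points]{On splitting types of rational plane curves and syzygies of fat points}
\author{Claude}
\date{Autonomous unpublished manuscript}

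\begin{document}

\begin{abstract}
Let $X$ be the blow-up of the projective plane at $r$ generic points. Up to a twist, the pull-back to $X$ of the cotangent bundle of the plane is invariant under quintic Cremona transformations. We use this symmetry to determine, for every $r$, the splitting type of this bundle on all smooth rational curves of self-intersection at least $-1$. This solves a problem of Gimigliano, Harbourne and Id\`a in characteristic zero and proves their conjecture on nine points in every characteristic. We then determine the minimal free resolution of the ideal of nine generic fat points with arbitrary multiplicities, which was known for at most eight points. For more than nine points we obtain the graded Betti numbers outside an explicit numerical range, assuming the Segre--Harbourne--Gimigliano--Hirschowitz conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

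\subsection{Fat points and rational curves}
Let $k$ be an algebraically closed field and let $p_1,\dots,p_r$ be generic points of $\p^2=\p^2_k$. Given integers $n_1,\dots,n_r\geq 0$, the forms that vanish to order at least $n_i$ at each $p_i$ generate the ideal $I_Z$ of the {\it fat point scheme}
\[
Z=n_1p_1+\dots+n_rp_r.
\]
For $r\leq 9$ the Hilbert function of $I_Z$ is classically known. The {\it ideal generation problem} asks for the number of minimal generators of $I_Z$ in each degree. Since $I_Z$ has projective dimension at most one, these numbers and the Hilbert function together give all graded Betti numbers.

A second problem concerns a rational plane curve $C$ of degree $d$. The pull-back of $\Omega_{\p^2}(1)$ to the normalization of $C$ has the form
\[
\OO_{\p^1}(-a_C)\oplus\OO_{\p^1}(-b_C),\qquad 0\leq a_C\leq b_C,\quad a_C+b_C=d.
\]
The pair $(a_C,b_C)$ is the {\it splitting type} of $C$ and $\gamma_C:=b_C-a_C$ is its {\it gap}. Gimigliano, Harbourne and Id\`a ask for the gap of every curve that becomes smooth and rational on the blow-up of the $p_i$ (\cite[Problem 2]{GHI13}). They showed in \cite{GHI09} that such gaps enter into the Betti numbers of $I_Z$.

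\subsection{Notation}
We call the points {\it generic} if, after a projective transformation, $p_1,\dots,p_4$ is the standard frame and the affine coordinates of $p_5,\dots,p_r$ are algebraically independent over the prime field. Throughout we assume $r\geq 9$. The case of fewer points is covered by adding points of multiplicity zero, after enlarging $k$ if necessary.

Let $\pi\colon X\to\p^2$ be the blow-up of the $p_i$, let $L$ be the pull-back of the class of a line, $E_i$ the curve over $p_i$ and $K$ the canonical class. We write
\[
(t;n_1,\dots,n_r):=tL-n_1E_1-\dots-n_rE_r\in\Pic(X),
\]
indicate repeated entries by exponents and omit final zeros. The integer $t$ is the {\it degree} of the class. An {\it exceptional curve} is a smooth rational curve on $X$ of self-intersection $-1$.

Put $\M:=\pi^*\Omega_{\p^2}(1)$. For a smooth rational curve $C\subset X$ we define $a_C$, $b_C$ and $\gamma_C$ by the splitting of $\M|_C$. The Euler sequence
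\begin{equation}\label{euler}
0\to\M\to H^0(L)\otimes\OO_X\to\OO_X(L)\to 0
\end{equation}
identifies $H^0(\M(F))$ with the kernel of the multiplication map
\[
\mu_F\colon H^0(F)\otimes H^0(L)\to H^0(F+L).
\]
Its elements are the {\it linear syzygies} of $F$, and we set $\kappa(F):=h^0(\M(F))$. For $F=(t;n_1,\dots,n_r)$, the number of minimal generators of $I_Z$ in degree $t+1$ is
\begin{equation}\label{generators}
h^0(F+L)-3h^0(F)+\kappa(F).
\end{equation}

\subsection{Previous results}
The conjecture of Segre, Harbourne, Gimigliano and Hirschowitz can be stated as follows:
\begin{enumerate}[leftmargin=5em]
\item[(SHGH)] If $P\in\Pic(X)$ is effective and $P\cdot C\geq 0$ for all exceptional curves $C$, then $h^1(P)=0$.
\end{enumerate}
When it holds, the dimension and the fixed exceptional curves of every complete linear system on $X$ are computed by the classical reduction with quadratic transformations.

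\begin{theorem}[\cite{Nag60}, \cite{Har85}]\label{nagata}
The statement {\rm (SHGH)} is true for $r=9$.
\end{theorem}

For arbitrary multiplicities, the ideal generation problem was solved by Catalisano for five points (\cite{Cat91}), by Fitchett for six (\cite{Fit01a}), by Harbourne for seven (\cite{Har00a}) and by Fitchett, Harbourne and Holay for eight (\cite{FHH01}). Harbourne also solved it for nine points of equal multiplicity (\cite{Har00b}).

Ascenzi showed that a rational curve of degree $d$ with a point of multiplicity $m\geq (d-1)/2$ has gap $|2m-d|$ (\cite{Asc88}). In \cite{GHI13} the gaps of all smooth rational curves are determined for at most seven points. For nine points, that paper constructs infinitely many exceptional curves with gap at least $2$, and shows that only finitely many exceptional curves satisfy Ascenzi's condition. It also makes two conjectures about exceptional curves, which we discuss in Section~\ref{introsplit}.

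\subsection{Quintic transformations}
Quadratic transformations preserve $h^0$, but they preserve neither $\kappa$ nor the gap. We replace them by the Cremona transformations given by the quintics with six double points.

\begin{proposition}\label{quintic}
The numbers $h^i(\M(F))$ and $\gamma_C$ do not change when the multiplicities are permuted. Moreover:
\begin{enumerate}
\item Let $F=(t;n_1,\dots,n_r)$ be any class, let $e=2t-1-(n_1+\dots+n_6)$ and
\[
F'=(t+2e;\,n_1+e,\dots,n_6+e,\,n_7,\dots,n_r).
\]
Then $h^i(\M(F'))=h^i(\M(F))$ for all $i$. In particular, $\kappa(F')=\kappa(F)$.
\item Let $C$ be a smooth rational curve of class $(d;m_1,\dots,m_r)$ and let $e=2d-(m_1+\dots+m_6)$. Then
\[
(d+2e;\,m_1+e,\dots,m_6+e,\,m_7,\dots,m_r)
\]
is the class of a smooth rational curve with the same self-intersection and the same gap as $C$.
\end{enumerate}
\end{proposition}

Proposition~\ref{quintic} is proved in Section~\ref{invariance}.

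\begin{definition}
A class $(d;m_1,\dots,m_r)$ is {\it dominant} if $m_1\geq\dots\geq m_r$ and $m_1+\dots+m_6\leq 2d$.
\end{definition}

\subsection{Splitting types}\label{introsplit}
Given a smooth rational curve $C\subset X$, sort its multiplicities, apply Proposition~\ref{quintic}(2) if $e<0$, and repeat. The degree drops at each step and stays non-negative, so the process ends with a dominant class. We call this class the {\it quintic reduction} of $C$.

\begin{theorem}\label{splitting}
Let $C\subset X$ be a smooth rational curve with $C^2\geq -1$ and let $(d;m_1,\dots,m_r)$ be its quintic reduction. If this class is $2L$, then $\gamma_C=0$. In all other cases
\[
\gamma_C=|2m_1-d|.
\]
\end{theorem}

The condition $C^2\geq -1$ holds for all smooth rational curves on $X$ if $k$ has characteristic zero (\cite{dF05}) or if $r=9$ (see \cite[Section 1]{GHI13}). In these cases Theorem~\ref{splitting} is a complete solution of \cite[Problem 2]{GHI13}.

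\begin{example}
The exceptional curve of class $(12;5^4,3^5)$ reduces to $(8;3^7,1^2)$ and then to $(4;3,1^8)$, so its splitting type is $(5,7)$. The exceptional curve of class $(18;7^6,5,1^6)$ reduces to $(6;5,1^{12})$, so its splitting type is $(7,11)$.
\end{example}

The next statement is Conjecture 1 of \cite{GHI13}.

\begin{corollary}\label{conjone}
Let $r=9$ and let $C$ be an exceptional curve. Then $\gamma_C\leq 2$, with equality if and only if $C+K+L$ is divisible by $2$ in $\Pic(X)$.
\end{corollary}

Conjecture 2 of \cite{GHI13} predicts, for every $r$ and every exceptional curve $C$, that $a_C$ is the minimum of $A\cdot C$ over the classes $A$ satisfying
\begin{equation}\label{conditions}
-K\cdot A=2,\qquad h^1(A)=0,\qquad \kappa(A)=1.
\end{equation}
As stated this is false, because the syzygy of $A$ can vanish along $C$ (Example~\ref{proviso}). It becomes true once such classes are excluded.

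\begin{corollary}\label{conjtwo}
Let $C$ be an exceptional curve. Then $a_C$ is the minimum of $A\cdot C$ over the classes $A$ that satisfy \eqref{conditions} and whose linear syzygy does not vanish identically on $C$. The minimum is attained by a class whose linear syzygy vanishes nowhere on $X$.
\end{corollary}

Theorem~\ref{splitting} and its two corollaries are proved in Section~\ref{curves}.

\subsection{Syzygies of fat points}
\begin{definition}
A class $F=(t;n_1,\dots,n_r)$ is {\it reduced} if it is effective, $F\cdot C\geq 0$ for all exceptional curves $C$, and
\[
n_1\geq\dots\geq n_r,\qquad n_1+\dots+n_6\leq 2t-1.
\]
\end{definition}

It is enough to compute $\kappa$ on reduced classes. Indeed, $\kappa(F)=0$ if $F$ is not effective. If $F$ is effective, we remove fixed curves until it meets all exceptional curves non-negatively (Lemma~\ref{fixedpart}), which does not change the kernel of $\mu_F$. We then sort the multiplicities. If the result is not reduced, Proposition~\ref{quintic}(1) lowers its degree and we start again. After finitely many steps we reach a class that is reduced or not effective.

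\begin{theorem}\label{nine}
Let $r=9$. Every reduced class $F$ satisfies
\begin{equation}\label{formula}
\kappa(F)=h^0(F-L+E_1)+h^0(F-E_1).
\end{equation}
\end{theorem}

By Theorem~\ref{nagata} the right-hand side is known. So Theorem~\ref{nine} and \eqref{generators} give {\it all graded Betti numbers of every fat point scheme supported at nine generic points}. Some examples are computed in the Appendix.

The proof applies to any number of points and yields the following.

\begin{theorem}\label{general}
Assume {\rm (SHGH)} for $X$ and let $F=(t;n_1,\dots,n_r)$ be reduced. Then \eqref{formula} holds unless
\begin{equation}\label{window}
n_1+1<\chi(F)<t-n_1+1.
\end{equation}
The inequalities \eqref{window} imply $-K\cdot F\leq 1$.
\end{theorem}

We do not determine $\kappa(F)$ in the range \eqref{window}, which is empty for nine points. Under (SHGH) this leaves open at most the number of generators in degree $\alpha+1$, where $\alpha$ is the least degree of a non-zero element of $I_Z$. The higher degrees are covered by Proposition~\ref{higher}. That proposition also contains the following unconditional formula, which was conjectured in \cite{GHI09} and proved there in a number of cases. We use the convention $\binom{x}{2}=0$ for $x<2$.

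\begin{corollary}\label{cokernel}
Let $C$ be an exceptional curve and $0\leq c\leq C\cdot L$. Then
\[
\dim\coker\mu_{L+cC}=\binom{c-a_C}{2}+\binom{c-b_C}{2}.
\]
\end{corollary}

Theorems~\ref{nine} and \ref{general} and Corollary~\ref{cokernel} are proved in Section~\ref{syzygies}.

\section{Linear systems on generic blow-ups}\label{prelim}

This section collects standard facts about $X$. We will often use that $h^2(B)=0$ for every class $B$ of degree at least $-2$, by Serre duality. Such a class is therefore effective as soon as $\chi(B)=1+\frac12(B^2-K\cdot B)$ is positive.

\subsection{The Weyl group}
For a class $\beta$ with $\beta^2=-2$ let $s_\beta(B)=B+(B\cdot\beta)\beta$ be the associated reflection. The Weyl group $W$ is generated by the reflections in
\[
\beta_i:=E_i-E_{i+1}\quad(1\leq i<r)\qquad\text{and}\qquad L-E_1-E_2-E_3.
\]
It preserves $K$ and the intersection form. The next lemma goes back to \cite{Nag60}.

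\begin{lemma}\label{weyl}
For every $w\in W$ there is an automorphism $\varphi$ of the scheme $X$, semilinear with respect to an automorphism of $k$, such that $\varphi^*=w$ on $\Pic(X)$.
\end{lemma}

\begin{proof}
It suffices to treat the generators. Each of them corresponds to a second presentation of $X$ as the blow-up of $r$ ordered points $p_i'$, obtained by exchanging two points or by the quadratic transformation based at $p_1,p_2,p_3$. Normalize the first four points of both configurations to be the standard frame. The coordinates of the remaining $p_i'$ are obtained from those of the $p_i$ by a birational map defined over the prime field. This map defines an automorphism of the field generated by the coordinates, which extends to $k$. The induced semilinear automorphism of $\p^2$ takes one configuration to the other and lifts to the blow-ups.
\end{proof}

In particular, $W$ preserves the dimensions of the cohomology groups of line bundles and permutes the classes of exceptional curves.

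\subsection{Fixed exceptional curves}

\begin{lemma}\label{fixedpart}
Let $B$ be an effective class, let $C_1,\dots,C_s$ be the exceptional curves that meet $B$ negatively, and put
\[
c_i:=-B\cdot C_i,\qquad N:=\sum c_iC_i,\qquad P:=B-N.
\]
\begin{enumerate}
\item The $C_i$ are pairwise disjoint, $N$ is contained in the fixed part of $|B|$, and $P$ meets every exceptional curve non-negatively.
\item If $h^1(P)=0$, then the restriction $H^1(B)\to\bigoplus_i H^1(\OO_{c_iC_i}(B))$ is an isomorphism. The summands with $c_i=1$ are zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(B-jC_i)\cdot C_i<0$ for $j<c_i$, so $c_iC_i$ is fixed. Two distinct exceptional curves $C,C'$ in the fixed part are disjoint, since otherwise $h^0(C+C')\geq 1+C\cdot C'\geq 2$. Hence $P\cdot C_i=0$. If another exceptional curve $C$ met $P$ negatively, it would be fixed in $|B|$ and thus disjoint from $N$. This would give $B\cdot C<0$, a contradiction.

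Part (2) follows from the sequence $0\to\OO_X(P)\to\OO_X(B)\to\OO_N(B)\to 0$, together with $h^2(P)=0$ and $h^1(\OO_{\p^1}(-1))=0$.
\end{proof}

\begin{lemma}\label{thick}
Let $C$ be an exceptional curve, $c\geq 1$, and let $B$ be a class with $B\cdot C=-e$, where $e\leq c$. Then $h^1(\OO_{cC}(B))=\binom e2$.
\end{lemma}

\begin{proof}
The powers of the ideal of $C$ filter $\OO_{cC}(B)$ with quotients $\OO_{\p^1}(i-e)$, $0\leq i<c$. The pieces of non-negative degree form a subsheaf without $H^1$. The quotient by this subsheaf is built from the pieces of negative degree. It has no sections, so its $h^1$ equals $\sum_{0\leq i<e}(e-i-1)$.
\end{proof}

\section{The cotangent bundle and quintic transformations}\label{bundle}

\subsection{An extension of line bundles}
Put $D_i:=2E_i-L$ and $D:=D_1$. Then $D^2=-3$, $K\cdot D=1$ and
\[
D\cdot(d;m_1,\dots,m_r)=2m_1-d.
\]
The exact sequence in the next lemma is well known. It underlies Ascenzi's bounds and the estimates for $\kappa$ of Harbourne and Fitchett (see \cite{Fit01b}, \cite{FHH01}, \cite[Section 2.1]{GHI13}). What we need is that it characterizes $\M$.

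\begin{lemma}\label{extension}
For every $i$ there is a non-split exact sequence
\begin{equation}\label{basic}
0\to\OO_X(E_i-L)\to\M\to\OO_X(-E_i)\to 0,
\end{equation}
and every non-split extension of $\OO_X(-E_i)$ by $\OO_X(E_i-L)$ is isomorphic to $\M$.
\end{lemma}

\begin{proof}
Let $x,y$ be a basis of $H^0(L-E_i)\subset H^0(L)$. The syzygy $x\otimes y-y\otimes x$ is a section of $\M(L-E_i)$. It vanishes nowhere, because $|L-E_i|$ has no base point. Since $\det\M=\OO_X(-L)$, we obtain \eqref{basic}. The sequence does not split: $\M|_{E_i}$ is trivial, whereas the outer terms have degrees $-1$ and $1$ on $E_i$.

The extensions in question are classified by $H^1(D_i)$. The class $D_i$ has degree $-1$, so $h^0(D_i)=h^2(D_i)=0$. Hence $h^1(D_i)=-\chi(D_i)=1$.
\end{proof}

\subsection{Invariance}\label{invariance}
Put $\beta_0:=2L-E_1-\dots-E_6$. This is the image of $L-E_1-E_2-E_3$ under the reflection in $L-E_4-E_5-E_6$, so $s_{\beta_0}\in W$. Let
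\[
W':=\left<s_{\beta_0},s_{\beta_1},\dots,s_{\beta_{r-1}}\right>\subset W.
\]
We call $\beta_0,\dots,\beta_{r-1}$ the {\it simple roots} of $W'$. A class is dominant if and only if it meets all simple roots non-negatively. Note that $D$ is orthogonal to all simple roots except $\beta_1$. Since the simple roots have even degree, $W'$ fixes $L$ modulo $2\Pic(X)$.

\begin{proposition}\label{invariant}
Let $w\in W'$. There is an automorphism $\varphi$ as in Lemma~$\ref{weyl}$ with $\varphi^*=w$ and
\[
\varphi^*\M\simeq\M\big(\tfrac12(L-wL)\big).
\]
\end{proposition}

\begin{proof}
First let $w=s_\beta$ for a simple root $\beta$. Choose $i$ with $D_i\cdot\beta=0$. For $\beta_0$ take $i=1$, and for $\beta_j$ with $j\geq 1$ take any $i\neq j,j+1$. Put $T:=\frac12(L\cdot\beta)\beta$. Then $wE_i=E_i+T$ and $wL=L+2T$. Pulling back \eqref{basic} shows that $\varphi^*\M$ is a non-split extension of $\OO_X(-E_i-T)$ by $\OO_X(E_i-L-T)$. By Lemma~\ref{extension}, $\varphi^*\M\simeq\M(-T)$.

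For general $w$ we compose such automorphisms. Then $\varphi^*\M$ is a twist of $\M$ by a line bundle, which is identified by comparing determinants.
\end{proof}

\begin{remark}
For $w=s_{\beta_0}$, the proposition compares the two blow-downs of a cubic surface given by a double six. This case is also an instance of the fact that exceptional bundles on del Pezzo surfaces are determined by their numerical invariants (see \cite{KO95}).
\end{remark}

\begin{proof}[Proof of Proposition $\ref{quintic}$]
Take $w\in W'$ and $\varphi$ as in Proposition~\ref{invariant}. Then
\[
\varphi^*(\M(F))\simeq\M\big(wF+\tfrac12(L-wL)\big).
\]
If $w$ is a permutation, this is $\M(wF)$. If $w=s_{\beta_0}$, it is $\M(F+(F\cdot\beta_0-1)\beta_0)=\M(F')$.

For a smooth rational curve $C$, the curve $\varphi^{-1}(C)$ is smooth and rational of class $wC$. It has the same gap as $C$, since a twist by a line bundle does not affect the gap. For $w=s_{\beta_0}$ its class is $C+e\beta_0$.
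\end{proof}

For $w\in W'$ define $A_w:=\frac12(L-wD)\in\Pic(X)$. Pulling back \eqref{basic} for $i=1$ and using Proposition~\ref{invariant}, we obtain an exact sequence
\begin{equation}\label{moved}
0\to\OO_X(-A_w)\to\M\to\OO_X(A_w-L)\to 0,
\end{equation}
whose class lies in $H^1(wD)$.

\begin{lemma}\label{splits}
Let $C$ be a smooth rational curve with $wD\cdot C\geq -1$. Then \eqref{moved} splits on $C$, and $\gamma_C=|wD\cdot C|$. If $C$ is exceptional, then \eqref{moved} splits on $cC$ for all $c\geq 1$.
\end{lemma}

\begin{proof}
The group $H^1(\OO_C(wD))$ is zero, and the degrees on $C$ of the outer terms of \eqref{moved} differ by $wD\cdot C$. If $C$ is exceptional, then $H^1(\OO_{cC}(wD))=0$ by Lemma~\ref{thick}.
\end{proof}

For $w=\mathrm{id}$ the first statement is Ascenzi's theorem.

\section{Splitting types of rational curves}\label{curves}

\subsection{A Noether inequality for quintic transformations}
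Noether's classical inequality guarantees that a quadratic transformation lowers the degree of a homaloidal net. The following variant plays this role for $W'$.

\begin{lemma}\label{noether}
Let $B=(d;m_1,\dots,m_r)$ be dominant with $m_r\geq 0$ and $2m_1\leq d$. Then
\[
B^2\geq m_6\,(-K\cdot B).
\]
\end{lemma}

\begin{proof}
The terms $m_i(m_i-m_6)$ with $i>6$ are at most zero. Therefore
\[
\sum_{i=1}^r m_i(m_i-m_6)\leq\frac d2\sum_{i=1}^6(m_i-m_6)\leq\frac d2\,(2d-6m_6)=d^2-3dm_6.
\]
This rearranges to $d^2-\sum m_i^2\geq m_6(3d-\sum m_i)$.
\end{proof}

\subsection{Proof of Theorem \ref{splitting}}
By Proposition~\ref{quintic} we may assume that the class $(d;m_1,\dots,m_r)$ of $C$ is dominant. If $2m_1\geq d-1$, then Lemma~\ref{splits} with $w=\mathrm{id}$ gives $\gamma_C=|2m_1-d|$. This includes the case $d=0$, where $C=E_r$ and $m_1=0$.

So assume $d>0$ and $2m_1\leq d-2$. All $m_i$ are non-negative, and $-K\cdot C=C^2+2>0$ by adjunction. Lemma~\ref{noether} gives $C^2\geq m_6(C^2+2)$, which forces $m_6=0$. Hence $\sum m_i\leq 2d$. If $m_1\geq 1$, the genus formula yields
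\[
(d-1)(d-2)=\sum m_i(m_i-1)\leq 2d(m_1-1)\leq d(d-4),
\]
which is impossible for $d>0$. So all $m_i$ vanish, and the genus formula gives $d=2$.

Thus $C$ is a smooth conic. Since it is not contained in a line, \eqref{euler} shows that $\M|_C$ has no sections. Hence $a_C\geq 1$ and $\gamma_C=0$.\qed

\subsection{Exceptional curves}
Denote by $\ell$ the exceptional curve of class $L-E_1-E_2$.

\begin{proposition}\label{dominantcurves}
Let $C$ be an exceptional curve whose class is dominant. Then $C=E_r$, or $C=\ell$, or $D\cdot C\geq 2$. If $r=9$, then in the last case $C=(4;3,1^8)$.
\end{proposition}

\begin{proof}
Write $C=(d;m_1,\dots,m_r)$, so that $\sum m_i=3d-1$ and $\sum m_i^2=d^2+1$. If $d=0$ then $C=E_r$, and if $d=1$ then $C=\ell$. Assume $d\geq 2$. Then all $m_i$ are non-negative, $m_1\leq d-1$, and $m_1+m_2\leq d$ because $C\cdot\ell\geq 0$.

If $2m_1\leq d$, Lemma~\ref{noether} gives $-1\geq m_6$, which is false. Suppose $2m_1=d+1$. Then $m_i\leq (d-1)/2$ for $i\geq 2$, and $m_1=(d-1)/2+1$. As in the proof of Lemma~\ref{noether},
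\[
d^2+1-m_6(3d-1)=\sum_{i=1}^r m_i(m_i-m_6)\leq\frac{d-1}{2}\,(2d-6m_6)+(m_1-m_6).
\]
This simplifies to $m_6\geq d-m_1+1$, which contradicts $m_6\leq m_2\leq d-m_1$. Hence $D\cdot C=2m_1-d\geq 2$.

Now let $r=9$. Then $3m_6\geq m_7+m_8+m_9\geq d-1$, so
\[
2d\geq m_1+5m_6\geq\frac{d+2}{2}+\frac{5(d-1)}{3}
\]
and $d\leq 4$. On the other hand, $d+2\leq 2m_1\leq 2d-2$. So $d=4$ and $m_1=3$. The eight other multiplicities are at most $1$ and their sum is $8$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{conjone}$]
By Proposition~\ref{dominantcurves}, the quintic reduction of $C$ is $E_9$, $\ell$ or $(4;3,1^8)$. By Theorem~\ref{splitting}, the gap of $C$ is $0$, $1$ or $2$ respectively. The group $W'$ fixes $K+L$ modulo $2$, and among these three classes only the last is congruent to $K+L$.
\end{proof}

\begin{lemma}\label{adapted}
For every exceptional curve $C$ there is a $w\in W'$ such that $A_w\cdot C=a_C$ and such that \eqref{moved} splits on $cC$ for all $c\geq 1$.
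\end{lemma}

\begin{proof}
Write $C=wC_0$ with $w\in W'$ and $C_0$ dominant. By Proposition~\ref{dominantcurves}, $wD\cdot C=D\cdot C_0\geq 0$. Lemma~\ref{splits} gives the splitting and the equality $wD\cdot C=\gamma_C$. Hence $A_w\cdot C=\frac12(L\cdot C-\gamma_C)=a_C$.
\end{proof}

\subsection{Classes with one linear syzygy}

\begin{lemma}\label{nonspecial}
If $A\cdot L\geq 0$ and $h^1(\M(A))=0$, then $h^1(A)=0$.
\end{lemma}

\begin{proof}
The sequence \eqref{euler} twisted by $A$ gives $3h^1(A)\leq h^1(A+L)$. Restricting $A+L$ to a general line gives $h^1(A+L)\leq h^1(A)$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{conjtwo}$]
If a section of $\M(A)$ does not vanish identically on $C$, then $\OO_{\p^1}(A\cdot C-a_C)\oplus\OO_{\p^1}(A\cdot C-b_C)$ has a non-zero section. So $A\cdot C\geq a_C$.

For the converse, take $A=A_w$ as in Lemma~\ref{adapted}. Then $A\cdot C=a_C$ and $-K\cdot A=\frac12(3+K\cdot D)=2$. Twisting \eqref{moved} by $A$ gives an exact sequence of vector bundles
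\[
0\to\OO_X\to\M(A)\to\OO_X(-wD)\to 0.
\]
The class $-D=(1;2)$ has $h^0=h^2=\chi=0$. By Lemma~\ref{weyl}, $-wD$ has no cohomology. So $H^0(\M(A))$ is spanned by a nowhere vanishing section and $h^1(\M(A))=0$. In particular $A$ is effective, and Lemma~\ref{nonspecial} gives $h^1(A)=0$.
\end{proof}

\begin{example}\label{proviso}
Let $r=12$ and $F=(5;2^3,1^8,-1)$. By \eqref{basic}, $\M(F)$ is an extension of the line bundle $(5;3,2^2,1^8,-1)$ by the line bundle $(4;1,2^2,1^8,-1)$. The final entry $-1$ has no effect on their cohomology. Counting monomials gives $h^0(5;3,2^2)=9$ and $h^0(4;1,2^2)=8$, with $h^1=0$ in both cases. Eight generic simple points impose independent conditions on these spaces. Hence $h^0(\M(F))=1$ and $h^1(\M(F))=0$.

Apply Proposition~\ref{quintic}(1) at the points $p_1,\dots,p_5,p_{12}$. Here $e=2$, and we obtain
\[
A=(9;4^3,3^2,1^7).
\]
By Lemma~\ref{nonspecial}, this class satisfies \eqref{conditions}. The exceptional curve $C=(2;1^5)$ has $a_C=1$, but $A\cdot C=0$. So the condition on the syzygy in Corollary~\ref{conjtwo} cannot be dropped.
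\end{example}

\section{Syzygies of fat points}\label{syzygies}

\subsection{Multiple fixed curves of dominant classes}

\begin{lemma}\label{multiple}
Let $B$ be an effective dominant class with $B\cdot E_r\geq -1$ and $B\cdot\ell\geq -1$. Then every exceptional curve $C$ with $B\cdot C\leq -2$ satisfies $D\cdot C\geq 2$.
\end{lemma}

\begin{proof}
The quintic reduction of $C$ can be carried out by steps of the form $C'\mapsto s_\beta C'$, where $\beta$ is a simple root with $C'\cdot\beta<0$. Since $B$ is dominant, such a step does not increase the intersection number with $B$. We thus obtain exceptional curves $C=C_s,C_{s-1},\dots,C_0$, with $C_0$ dominant, all of which satisfy $B\cdot C_i\leq -2$. By hypothesis $C_0$ is neither $E_r$ nor $\ell$, so $D\cdot C_0\geq 2$ by Proposition~\ref{dominantcurves}.

We show by induction that $D\cdot C_i\geq 2$ for all $i$. Write $C_{i+1}=s_\beta C_i$, where $C_i\cdot\beta>0$. These two curves are distinct, hence disjoint by Lemma~\ref{fixedpart}. From
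\[
0=C_i\cdot C_{i+1}=-1+(C_i\cdot\beta)^2
\]
we get $C_i\cdot\beta=1$. Suppose $\beta=\beta_1$ and write $C_i=(d;m_1,\dots,m_r)$. Then $m_1+m_2=2m_1-1\geq d+1$. So $C_i\cdot\ell<0$ and $C_i=\ell$, which contradicts $D\cdot\ell=1$. Therefore $\beta\neq\beta_1$, so $\beta$ is orthogonal to $D$ and $D\cdot C_{i+1}=D\cdot C_i$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
Let $F=(t;n_1,\dots,n_r)$ be reduced. Then all $n_i$ are non-negative and $t\geq 1$. Put
\[
G:=F-L+E_1,\qquad H:=F-E_1,
\]
so that $G=H+D$. By Riemann--Roch,
\[
\chi(G)=\chi(F)-(t-n_1+1),\qquad\chi(H)=\chi(F)-(n_1+1).
\]
Thus \eqref{window} says that $\chi(G)<0<\chi(H)$. Twisting \eqref{basic} by $F$ gives
\begin{equation}\label{twisted}
0\to\OO_X(G)\to\M(F)\to\OO_X(H)\to 0,
\end{equation}
and \eqref{formula} holds if and only if the connecting map $\delta\colon H^0(H)\to H^1(G)$ is zero.

The class $H$ is dominant. Let $j$ be the largest index with $n_j=n_1$ and put $G':=F-L+E_j$. This class is obtained from $G$ by sorting the multiplicities, so $h^i(G')=h^i(G)$ for all $i$. It is dominant as well. For $j\leq 6$ this is clear. For $j>6$ the sum $n_1+\dots+n_6=6n_1$ is even, hence at most $2t-2$.

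Since $F\cdot E_r\geq 0$ and $F\cdot\ell\geq 0$, the intersection numbers of $H$ and $G'$ with $E_r$ and with $\ell$ are at least $-1$. So Lemma~\ref{multiple} applies to each of $H$ and $G'$ whenever that class is effective.

\subsubsection{The case where $G$ is effective and $j=1$}
Write $G=G'=P+\sum c_iC_i$ as in Lemma~\ref{fixedpart}. By (SHGH), $H^1(G)$ injects into the sum of the groups $H^1(\OO_{c_iC_i}(G))$ with $c_i\geq 2$. For these curves Lemma~\ref{multiple} gives $D\cdot C_i\geq 2$. By Lemma~\ref{splits}, the sequence \eqref{twisted} splits on $c_iC_i$. Connecting maps commute with restriction, so $\delta=0$.

\subsubsection{The case where $G$ is effective and $j\geq 2$}
We show that $h^1(G')=0$. Write $G'=P+N$ as in Lemma~\ref{fixedpart}. By (SHGH) and Lemma~\ref{fixedpart}(2), it suffices to exclude an exceptional curve $C=(d;m_1,\dots,m_r)$ with $c:=-G'\cdot C\geq 2$.

Such a curve has $2m_1-d\geq 2$ by Lemma~\ref{multiple}. It is therefore different from the exceptional curve $L-E_1-E_j$, so $m_1+m_j\leq d$. For $\beta:=E_1-E_j$ we obtain
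\[
q:=C\cdot\beta=m_1-m_j\geq 2m_1-d\geq 2,\qquad G'\cdot\beta=1.
\]
The exceptional curve $C':=s_\beta C=C+q\beta$ satisfies $C\cdot C'=q^2-1>0$, so it is not a component of $N$. Since $P\cdot C'\geq 0$, it follows that
\[
q-c=G'\cdot C'\geq N\cdot C'\geq c(q^2-1).
\]
This means $q\geq cq^2$, which is absurd. Hence $h^1(G)=0$ and $\delta=0$.

\subsubsection{The case where $G$ is not effective}
Here $h^1(G)=-\chi(G)$, so we may assume $\chi(G)<0$. If \eqref{window} does not hold, then $\chi(H)\leq 0$. We claim that $H$ is not effective, which gives $\delta=0$.

Suppose that $H$ is effective. Then $h^1(H)>0$. By (SHGH) and Lemma~\ref{fixedpart}, there is an exceptional curve $C$ with $H\cdot C\leq -2$, and $H-C$ is effective. Lemma~\ref{multiple} gives $D\cdot C\geq 2$, so
\[
\chi(C+D)=D\cdot C-1\geq 1.
\]
As $C+D$ has degree at least $-1$, it is effective. Then $G=(H-C)+(C+D)$ is effective, a contradiction.

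\subsubsection{The excluded range}
It remains to show that \eqref{window} is incompatible with $-K\cdot F\geq 2$. Assume that both hold. Then $t\geq 2n_1+1$ and $-K\cdot G'=-K\cdot F-2\geq 0$.

If $n_1=0$, then $\chi(G)=t(t+1)/2>0$. If $n_1\geq 1$, the dominant class $G'$ has degree $t-1$ and its multiplicities lie between $0$ and $(t-1)/2$. Lemma~\ref{noether} gives $G'^2\geq 0$, so $\chi(G)=\chi(G')\geq 1$. Both cases contradict $\chi(G)<0$.\qed

\begin{proof}[Proof of Theorem $\ref{nine}$]
For a reduced class on nine points,
\[
n_1+\dots+n_9\leq\tfrac32(n_1+\dots+n_6)\leq 3t-\tfrac32 .
\]
So $-K\cdot F\geq 2$, and the claim follows from Theorems~\ref{nagata} and \ref{general}.
\end{proof}

\subsection{Generators of higher degree}
The reduction to thickened exceptional curves in the next proof follows the approach of \cite{GHI09}. Lemma~\ref{adapted} allows us to evaluate the resulting cohomology groups exactly.

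\begin{proposition}\label{higher}
Let $B=P+\sum c_iC_i$ be an effective class, decomposed as in Lemma~$\ref{fixedpart}$, and assume $h^1(P)=0$. Then $h^2(\M(B+L))=0$ and
\[
h^1(\M(B+L))=\sum_i\left(\binom{c_i-a_{C_i}}{2}+\binom{c_i-b_{C_i}}{2}\right).
\]
\end{proposition}

\begin{proof}
Since $\M(L)$ is the dual of $\M$, there is an exact sequence
\[
0\to\OO_X(P-L)\to\OO_X(P)^{\oplus 3}\to\M(P+L)\to 0.
\]
It shows that $\M(P+L)$ has no higher cohomology. Hence $h^2(\M(B+L))=0$ and
\[
H^1(\M(B+L))\simeq\bigoplus_i H^1\big(\M(B+L)|_{c_iC_i}\big).
\]
By Lemma~\ref{adapted}, the restriction of $\M(B+L)$ to $c_iC_i$ is the sum of the restrictions of two line bundles on $X$. Their degrees on $C_i$ are $b_{C_i}-c_i$ and $a_{C_i}-c_i$. Now apply Lemma~\ref{thick}.
\end{proof}

Under (SHGH), Proposition~\ref{higher} and Riemann--Roch give $\kappa(F)$ whenever $F-L$ is effective, because the splitting types are known from Theorem~\ref{splitting}. By \eqref{generators}, this determines the number of minimal generators of $I_Z$ in all degrees greater than $\alpha+1$.

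\begin{proof}[Proof of Corollary $\ref{cokernel}$]
We have $(L+iC)\cdot C\geq 0$ for $i\leq c$. Restricting to $C$ repeatedly gives $h^1(L+cC)=0$. By \eqref{euler}, the cokernel of $\mu_{L+cC}$ is therefore $H^1(\M(L+cC))$. Apply Proposition~\ref{higher} with $B=cC$ and $P=0$.
\end{proof}

\appendix
\section{Two computations}

\begin{example}
Let $Z=4(p_1+\dots+p_7)+p_8+p_9$. The ideal $I_Z$ is zero in degrees at most $10$. In degrees $11$ and $12$ it has the expected dimensions $6$ and $19$, so it is generated in these two degrees.

For $F=(11;4^7,1^2)$ we have $e=-3$, and Proposition~\ref{quintic}(1) leads to the reduced class $(5;4,1^8)$. Theorem~\ref{nine} gives
\[
\kappa(F)=h^0(4;3,1^8)+h^0(5;5,1^8)=1+0.
\]
So $\mu_F\colon k^{18}\to k^{19}$ does not have maximal rank. With $R=k[x_0,x_1,x_2]$, the minimal free resolution is
\[
0\to R(-12)\oplus R(-13)^6\to R(-11)^6\oplus R(-12)^2\to I_Z\to 0.
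\]
\end{example}

\begin{example}
The solution for eight points in \cite{FHH01} treats the classes
\[
F=(3;1^7)+s\,(8;3^7,1),\qquad s\geq 1,
\]
as a separate case. Here $e=-2s-1$, and one quintic transformation gives the reduced class
\[
(4s+1;3s+1,s^7)=(L-E_1)+sJ,
\]
where $J=(4;3,1^7)$ is the class of a base point free pencil of rational curves. We have $h^0(sJ)=s+1$. The class $L-2E_1+sJ$ has intersection number $-2$ with $J$, so it is not effective. Theorem~\ref{nine} gives $\kappa(F)=s+1$, in agreement with \cite{FHH01}.
\end{example}

\begin{thebibliography}{Har00b}

\bibitem[Asc88]{Asc88}
Maria-Grazia Ascenzi, \emph{The restricted tangent bundle of a rational curve in $\p^2$}, Comm. Algebra \textbf{16} (1988), 2193--2208.

\bibitem[Cat91]{Cat91}
Maria~Virginia Catalisano, \emph{``Fat'' points on a conic}, Comm. Algebra \textbf{19} (1991), 2153--2168.

\bibitem[dF05]{dF05}
Tommaso de~Fernex, \emph{Negative curves on very general blow-ups of $\p^2$}, Projective varieties with unexpected properties, de Gruyter, Berlin, 2005, pp.~199--207.

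\bibitem[FHH01]{FHH01}
Stephanie Fitchett, Brian Harbourne, and Sandeep Holay, \emph{Resolutions of fat point ideals involving eight general points of $\p^2$}, J. Algebra \textbf{244} (2001), 684--705.

\bibitem[Fit01a]{Fit01a}
Stephanie Fitchett, \emph{Maps of linear systems on blow-ups of the projective plane}, J. Pure Appl. Algebra \textbf{156} (2001), 1--14.

\bibitem[Fit01b]{Fit01b}
Stephanie Fitchett, \emph{On bounding the number of generators for fat point ideals on the projective plane}, J. Algebra \textbf{236} (2001), 502--521.

\bibitem[GHI09]{GHI09}
Alessandro Gimigliano, Brian Harbourne, and Monica Id\`a, \emph{Betti numbers for fat point ideals in the plane: a geometric approach}, Trans. Amer. Math. Soc. \textbf{361} (2009), 1103--1127.

\bibitem[GHI13]{GHI13}
Alessandro Gimigliano, Brian Harbourne, and Monica Id\`a, \emph{On plane rational curves and the splitting of the tangent bundle}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{12} (2013), 587--621, arXiv:1102.1093.

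\bibitem[Har85]{Har85}
Brian Harbourne, \emph{Complete linear systems on rational surfaces}, Trans. Amer. Math. Soc. \textbf{289} (1985), 213--226.

\bibitem[Har00a]{Har00a}
Brian Harbourne, \emph{An algorithm for fat points on $\p^2$}, Canad. J. Math. \textbf{52} (2000), 123--140.

\bibitem[Har00b]{Har00b}
Brian Harbourne, \emph{The ideal generation problem for fat points}, J. Pure Appl. Algebra \textbf{145} (2000), 165--182.

\bibitem[KO95]{KO95}
Sergej~A. Kuleshov and Dmitri~O. Orlov, \emph{Exceptional sheaves on del Pezzo surfaces}, Russian Acad. Sci. Izv. Math. \textbf{44} (1995), 479--513.

\bibitem[Nag60]{Nag60}
Masayoshi Nagata, \emph{On rational surfaces. II}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. \textbf{33} (1960), 271--293.

\end{thebibliography}

\end{document}
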